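# Theory of trion line broadening by a dilute electron gas in semiconductor quantum wells

Claude

*Autonomous unpublished manuscript*

**Abstract.** The broadening of the charged exciton ($X^-$) line by free electrons is calculated for a clean quantum well, in the limit of low electron density $n$ at fixed temperature. In this limit golden-rule theories give a linewidth that does not vanish, while the virial expansion gives a sharp absorption edge. We find instead that distant Coulomb collisions round the edge over a width proportional to $n^{2/3}$. The coefficient is obtained to all orders in the Coulomb interaction, and needs neither a trial wave function nor a screening model. The edge profile is a universal function, given in closed form, which passes through one third of its full height at the unperturbed threshold. Trions with thermal momenta dephase at a rate proportional to $n^{1/2}$. Since the neutral exciton linewidth is linear in $n$, the ratio of the $X^-$ and $X$ linewidths grows as $n^{-1/3}$.

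## I. Introduction

Ramon, Mann and Cohen [1] calculated the linewidths of excitons and trions in a quantum well (QW) containing a two-dimensional electron gas (2DEG). They used variational wave functions, Lindhard screening and Fermi's golden rule. For GaAs at $n=10^9\,{\rm cm}^{-2}$ and 5 K they found the trion linewidth to be about twice that of the exciton. The method was later applied to CdTe wells [2] and to monolayer semiconductors [3]. It has a difficulty at low density: the trion linewidth depends on the screening model, and with static screening it increases as electrons are removed [1,3].

A second line of work starts from the recoil of the electron, which gives the trion band a sharp high-energy edge and an exponential low-energy tail [4]. Fermi-polaron theory [5] reduces to this picture at low density. Its most accurate form in this regime is the virial expansion of Mulkerin, Tiene and co-workers [6]. It gives the exciton linewidth beyond the Born approximation, and a sharp trion edge with a logarithmically divergent self-energy. The repulsion between electrons is omitted there, as being of higher order in the density. Recent work on the trion spectrum also uses a contact interaction, with phenomenological damping [7].

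In this paper we calculate the collisional width and shape of the trion edge. The optical transition turns an electron into a trion of the same charge. A distant collision deflects both in the same way, and destroys the optical coherence only through their different masses. Summing such collisions to all orders gives, for $n\to0$ and temperatures below the effective Rydberg,

$$\Gamma_{\rm t}\simeq 12\,{\rm Ry}\,(M_{\rm x}/M_{\rm t})^{1/3}\,(na_B^2)^{2/3}. \tag{1.1}$$

Here $M_{\rm x}$ and $M_{\rm t}$ are the exciton and trion masses, and $a_B$ is the electron Bohr radius. This width exceeds any scale linear in $n$, so the virial expansion fails at the edge. The reduction to a kinetic equation is an asymptotic expansion, whose remainders we estimate by power counting rather than bound rigorously. The kinetic equation is then solved exactly.

Several tools are taken from other fields. The impact approximation, and the cancellation of scattering common to both levels of a transition, are due to Anderson and Baranger [8]. Dephasing by velocity-changing collisions is known in gas spectroscopy [9]. A Schrödinger equation with an imaginary potential describes the Landau–Pomeranchuk–Migdal effect [10], and a linear potential gives an exponent $2/3$ in the dephasing of wires [11]. We also use the microfield average of Holtsmark and Redfield [12], and the Wronskian method for spectral determinants [13]. To our knowledge, the resulting trion linewidths and line shape are new.

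Section II derives the kinetic equation and its accuracy. Section III gives the line shape, and then treats slow collisions and moving trions. In section IV we compare with the neutral exciton and with earlier theories, and section V concludes. The collision integral, the radial equation and its lowest eigenvalue are worked out in Appendices A, B and C.

## II. A microscopic model for trion–electron scattering

We set $\hbar=k_B=1$. The bands are parabolic and isotropic, with electron mass $m$ and $M_{\rm t}=M_{\rm x}+m$. The 2DEG is nondegenerate and has a uniform neutralizing background. Disorder, phonons, radiative decay and metallic gates are left out. At large distance two electrons interact as $g/R$, where $g=e^2/\epsilon_0$. We define

$$a_B=\frac1{mg},\quad {\rm Ry}=\frac{mg^2}2,\quad p_T=mv_T=\sqrt{2mT},\quad \eta_T=\frac g{v_T}=\sqrt{\frac{\rm Ry}T}.$$

### A. The optical transition

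A photon at normal incidence turns an electron of momentum $\mathbf p$ into a trion of the same momentum. The amplitude is $d_{\mathbf p}$, with spin factors included and $d_0\neq0$. The transition energy lies below its $p=0$ value by $p^2/2\mu$, where

$$\frac1\mu=\frac1m-\frac1{M_{\rm t}},\qquad \frac m\mu=\frac{M_{\rm x}}{M_{\rm t}}. \tag{2.1}$$

Let $\Delta$ be the photon energy measured from the $p=0$ transition. Without collisions the absorption is [4]

$$A(\Delta)=\int\!\frac{d^2p}{(2\pi)^2}\,f_0\,e^{-p^2/2mT}\,|d_{\mathbf p}|^2\,\delta\!\left(\Delta+\frac{p^2}{2\mu}\right),\qquad f_0=\frac{2\pi n}{mT}. \tag{2.2}$$

It has a step of height $A_0=|d_0|^2f_0\mu/2\pi$ at $\Delta=0$. Unbound exciton–electron states add a background that is smooth there, and we omit it.

In the presence of the other electrons, the Hamiltonians before and after absorption are

$$H_{\rm e}=\frac{p^2}{2m}+U(\mathbf x)+H_{\rm gas},\qquad H_{\rm t}=\frac{p^2}{2M_{\rm t}}+U(\mathbf x)+H_{\rm gas}+\delta U. \tag{2.3}$$

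The Coulomb potential $U$ of the gas is the same in both. Everything that depends on the structure of the trion is in $\delta U$: exchange, dissociation, and multipole and polarization tails that decay as $R^{-3}$ or faster. Near the edge,

$$A(\Delta)=\frac1\pi{\rm Re}\int_0^\infty\!dt\,e^{i\Delta t}C(t),\qquad C(t)=n|d_0|^2\langle e^{iH_{\rm e}t}e^{-iH_{\rm t}t}\rangle. \tag{2.4}$$

Tracing $e^{-iH_{\rm t}t}\rho_{\rm eq}e^{iH_{\rm e}t}$ over the gas gives the coherence $\rho$ between a trion at $\mathbf x_{\rm t}$ and an electron at $\mathbf x_{\rm e}$. By translation invariance it depends only on $\mathbf r=\mathbf x_{\rm t}-\mathbf x_{\rm e}$. We have

$$C(t)=|d_0|^2\rho(0,t),\qquad \rho(\mathbf r,0)=n\,e^{-mTr^2/2}. \tag{2.5}$$

### B. Distant collisions

We first drop $\delta U$ and let the other electrons move independently on straight lines. These steps are justified in section II C. An electron with initial position $\mathbf R$ and velocity $\mathbf v$ multiplies the contribution of a pair of paths $\mathbf x_{\rm t}(s),\mathbf x_{\rm e}(s)$ by $e^{-i\varphi}$, where

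$$\varphi=g\int_0^t\!ds\left[\frac1{|\mathbf R+\mathbf vs-\mathbf x_{\rm t}(s)|}-\frac1{|\mathbf R+\mathbf vs-\mathbf x_{\rm e}(s)|}\right]. \tag{2.6}$$

Averaging the product of these factors over independent electrons gives

$$I=\exp\left\{-n\int d^2R\,\langle1-e^{-i\varphi}\rangle_{\mathbf v}\right\}, \tag{2.7}$$

where $\langle\cdots\rangle_{\mathbf v}$ is the Maxwell average.

We label a trajectory by its impact parameter $b$ and its time of passage $t_0$, so that $d^2R=v\,db\,dt_0$. Let $y$ be the coordinate perpendicular to $\mathbf v$. If the paths hardly move during the collision, Eq. (2.6) becomes

$$\varphi=2\eta\ln\left|\frac{b-y_{\rm e}(t_0)}{b-y_{\rm t}(t_0)}\right|,\qquad\eta=\frac gv. \tag{2.8}$$

The divergent Coulomb phases of the two paths have cancelled. The integral over $b$ is evaluated in Appendix A for any $\eta$:

$$\sigma(y)=\int db\,(1-e^{-i\varphi})=2\pi\eta\tanh(\pi\eta)\,|y|,\qquad y=y_{\rm t}-y_{\rm e}. \tag{2.9}$$

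The average of $|y|$ over the direction of $\mathbf v$ is $2r/\pi$. Hence $I=\exp[-\kappa\int_0^t r(t_0)\,dt_0]$, with

$$\kappa=4ng\,\vartheta,\qquad\vartheta=\langle\tanh(\pi g/v)\rangle_{\mathbf v}. \tag{2.10}$$

The factor $\vartheta$ is close to 1 for $T\lesssim{\rm Ry}$. The Born value $\vartheta=\pi^{3/2}\eta_T$ applies only for $T\gg{\rm Ry}$.

Adding the kinetic energies of the two paths, we obtain the kinetic equation

$$\frac{\partial\rho}{\partial t}=-\frac i{2\mu}\nabla^2\rho-\kappa r\rho. \tag{2.11}$$

It contains one length and one energy,

$$r_c=(2\mu\kappa)^{-1/3},\qquad E_c=\kappa r_c=4\,{\rm Ry}\left(\frac{M_{\rm x}}{M_{\rm t}}\right)^{1/3}(\vartheta\,na_B^2)^{2/3}. \tag{2.12}$$

### C. Accuracy of the kinetic equation

According to Eq. (2.11), the edge is formed by separations $r_c\propto n^{-1/3}$, momenta $1/r_c$, and times $1/E_c\propto n^{-2/3}$. At large $b$ we have $1-\cos\varphi\simeq2\eta^2y^2/b^2$. Impact parameters larger than $B$ therefore contribute a fraction $O(b_c/B)$ of Eq. (2.9), where $b_c=(1+\eta_T)r_c$. The small parameter of the theory is

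$$\delta=\frac{1+\eta_T}{p_Tr_c}\propto n^{1/3}. \tag{2.13}$$

Up to logarithms, the neglected effects have the following sizes.

(i) *Duration of a collision.* The ratio of $b_c/v_T$ to $1/E_c$ is $(m/2\mu)\delta$. Unfinished collisions, with $b>v_T/E_c$, contribute a fraction $O(\delta)$. Electrons too slow for Eq. (2.8) have $v^2\lesssim\delta\,v_T^2$, and make up a fraction $O(\delta)$ of the gas.

(ii) *Recoil and initial correlations.* A momentum transfer $1/r_c$ deflects the passing electron by an angle $1/p_Tr_c\le\delta$. The velocity of the absorbing particle is smaller than $v_T$ by the same factor. The Boltzmann factor of the pair differs from 1 by $g/Tb_c\le2\delta$.

(iii) *Screening.* Static and dynamic screening act at wave numbers below $q_s=2\pi ng/T$. They change $\kappa$ by a fraction $q_sb_c\propto n^{2/3}$.

(iv) *Close collisions.* Large deflections, exchange and dissociation occur within a range of $b$ that does not depend on $n$, and the tails of $\delta U$ are integrable in the plane. By unitarity, these processes change $\sigma$ by an amount that stays bounded as $n\to0$, however strong they are. They give widths and shifts $O(n)$, a fraction $O(n^{1/3})$ of $E_c$.

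(v) *Occupation of the band.* Pauli blocking, the attraction between the trion and the vacancy it leaves [14], and repeated conversion into a virtual exciton [6] all carry a factor $f_0\propto n$. They give energy shifts and relative changes of amplitude that are $O(n)$. The variation of $d_{\mathbf p}$ over $p\sim1/r_c$ is $O(n^{2/3})$.

Thus Eq. (2.11) gives the leading term as $n\to0$ at any fixed $T>0$, with relative corrections of order $n^{1/3}$. No expansion in $\eta_T$ has been made.

## III. Charged exciton (trion) line shape

### A. Fast collisions

The Laplace transform of Eq. (2.11) gives $A=-|d_0|^2\,{\rm Im}\chi/\pi$, where

$$\chi(\Delta)=\int d^2r\,G(r)\rho(\mathbf r,0),\qquad\left(\Delta-\frac{\nabla^2}{2\mu}+i\kappa r\right)G=\delta^{(2)}(\mathbf r). \tag{3.1}$$

We set

$$x=\Delta/E_c,\qquad\zeta=e^{2\pi i/3},\qquad z=e^{i\pi/6}r/r_c,\qquad E=\zeta x.$$

For $r>0$, Eq. (3.1) becomes the radial equation for a real linear potential,

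$$-u''-u'/z+zu=Eu. \tag{3.2}$$

Its decaying solution defines two functions $Q(E)$ and $\Phi(E)$:

$$u\simeq z^{-3/4}e^{-\frac23z^{3/2}+Ez^{1/2}}\ \ (z\to\infty),\qquad u\simeq Q(E)\,[-\ln z+\Phi(E)]\ \ (z\to0). \tag{3.3}$$

The source in Eq. (3.1) fixes $G=(\mu/\pi)\,u/Q$.

The initial coherence has integral $f_0$ and a range of order $1/p_T\ll r_c$, so we may use the small-$z$ form of $u$. The mean of $\ln r^2$ over the Gaussian (2.5) is $\ln(2/mT)-\gamma_E$, where $\gamma_E$ is Euler's constant. The complex response is therefore

$$\chi(\Delta)=\frac{f_0\mu}{2\pi}\left[\ln\frac{mT}{4\mu E_c}+\gamma_E-\frac{i\pi}3+2\Phi(\zeta x)\right]. \tag{3.4}$$

The variation of $d_{\mathbf p}$ at thermal momenta adds only a real constant inside the brackets. The absorption is $A=A_0S(x)$, with

$$S(x)=\frac13-\frac2\pi\,{\rm Im}\,\Phi(\zeta x). \tag{3.5}$$

Let $\lambda_0<\lambda_1<\cdots$ be the eigenvalues of $-\nabla^2+z$ on rotationally symmetric functions in the plane. In Appendix B we show that

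$$S(x)=1-\frac2{\pi|Q(\zeta x)|^2}=1-\frac23\,e^{cx}\prod_{j=0}^\infty\frac{e^{x/\lambda_j}}{1+x/\lambda_j+x^2/\lambda_j^2}, \tag{3.6}$$

$$c=\frac{3^{5/6}\,\Gamma(2/3)^4}{2\pi\,\Gamma(1/3)}\simeq0.499.$$

The function $S$ contains no material parameters. It has the following features.

(i) At the unperturbed threshold, $S(0)=1/3$. A step convolved with any symmetric profile would give $1/2$.

(ii) The width of the edge, defined by its slope at $\Delta=0$, is

$$W=\frac{A_0}{|A'(0)|}=\frac{3E_c}{2c}\simeq3.01\,E_c. \tag{3.7}$$

(iii) The two sides of the edge are very different:

$$S\simeq\frac\pi{16}\,x^{-3/2}\ \ (x\to+\infty),\qquad 1-S\simeq e^{-\frac43|x|^{3/2}}\ \ (x\to-\infty). \tag{3.8}$$

The high-energy wing describes the spectrum for $E_c\ll\Delta\ll T/(1+\eta_T)^2$, where collisions remain short compared with $1/\Delta$. On the low-energy side the spectrum joins the recoil tail (2.2).

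To find the dephasing rate we expand in the normalized eigenfunctions $\psi_j$. This gives $G=2\mu\sum_j\psi_j(0)\psi_j(z)/(\lambda_j-E)$, with poles at $\Delta=\zeta^{-1}\lambda_jE_c$. For $t\gg1/T$,

$$C(t)=|d_0|^2\frac{f_0\,e^{i\pi/3}}{r_c^2}\sum_j\psi_j(0)^2\exp\left(-e^{-i\pi/6}\lambda_jE_ct\right). \tag{3.9}$$

We define the collisional linewidth as twice the decay rate of the slowest term, as for the full width of a Lorentzian:

$$\boxed{\ \Gamma_{\rm t}=\sqrt3\,\lambda_0E_c=4\sqrt3\,\lambda_0\,{\rm Ry}\left(\frac{M_{\rm x}}{M_{\rm t}}\right)^{1/3}(\vartheta\,na_B^2)^{2/3}.\ } \tag{3.10}$$

Appendix C shows that $1.70<\lambda_0<1.744$. Thus $\Gamma_{\rm t}\simeq3.0\,E_c$, close to $W$, and Eq. (1.1) follows. For $T\lesssim{\rm Ry}$ the linewidth is practically independent of temperature.

### B. Slow collisions

For $T\ll{\rm Ry}$, the parameter $\delta$ can be large although the gas is still weakly coupled, $g\sqrt n\ll T$. We now show that the exponent $2/3$ holds in this case too.

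The relevant electrons are at distances of order $\min(b_c,n^{-1/2})\gg r_c$, so Eq. (2.6) can be linearized in $\mathbf r$. The gas then acts as a spatially uniform random force $\mathbf F(s)$. It adds the same momentum $\mathbf P(s)=\int_0^s\mathbf F\,ds'$ to the electron and to the trion. A state of initial momentum $\mathbf p$ acquires the phase $\int_0^t(\mathbf p+\mathbf P)^2ds/2\mu$.

For $t\gg1/T$, the Gaussian integral over $\mathbf p$ gives $C=iA_0K(t)/t$, and hence

$$-\frac{A'(\Delta)}{A_0}=\frac1\pi{\rm Re}\int_0^\infty\!dt\,e^{i\Delta t}K(t),\qquad K(t)=\left\langle\exp\left[\frac i{2\mu}\int_0^t|\mathbf P-\bar{\mathbf P}|^2ds\right]\right\rangle. \tag{3.11}$$

Here $\bar{\mathbf P}$ is the mean of $\mathbf P$ over $[0,t]$. Measuring lengths in units of $n^{-1/2}$ shows that $\mathbf F/ng$ is a parameter-free random function of $\sqrt n\,v_Ts$. It follows that

$$W=w(\xi)\,E_c,\qquad\xi=\frac{E_c}{\sqrt n\,v_T},\qquad\xi^2\simeq\frac{2m}\mu\,\delta, \tag{3.12}$$

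where $w$ is a universal function. Equation (3.7) gives $w(0)\simeq3.01$.

For $\xi\gg1$ the force is frozen. This is the range $(na_B^2)^{1/2}\ll T/{\rm Ry}\ll(na_B^2)^{1/3}$. The characteristic function of the force follows from

$$n\int d^2R\left[1-\cos\frac{g\,\mathbf D\cdot\mathbf R}{R^3}\right]=\frac{\pi ngD}4\int_0^{2\pi}|\cos\alpha|\,d\alpha=\pi ngD. \tag{3.13}$$

Its distribution is thus $F_0/[2\pi(F^2+F_0^2)^{3/2}]$, with $F_0=\pi ng$. A constant force gives the phase $F^2t^3/24\mu$ in Eq. (3.11), so

$$\frac{A(\Delta)}{A_0}=\left\langle\int_{\Delta/\theta}^\infty{\rm Ai}(s)\,ds\right\rangle_F,\qquad\theta=\left(\frac{F^2}{8\mu}\right)^{1/3}. \tag{3.14}$$

This is an averaged Franz–Keldysh edge. Since $\int_0^\infty{\rm Ai}=1/3$, the threshold value is again one third. Using $\langle F^{-2/3}\rangle=\frac12B(\frac23,\frac56)F_0^{-2/3}$, where $B$ is the beta function, we find

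$$w(\infty)=\frac{\pi^{2/3}}{2\,{\rm Ai}(0)\,B(\frac23,\frac56)}\simeq1.75. \tag{3.15}$$

Fast and slow collisions therefore give the same density law, with coefficients that differ by a factor of 1.7. We have not evaluated $w(\xi)$ between these limits.

### C. Trions with finite momentum

Inside the band, the detuning selects a momentum $p\gg1/r_c$, and recoil acts as an inhomogeneous broadening. The homogeneous dephasing is measured by a two-pulse photon echo with delay $t_d$.

The second pulse interchanges the electron and the trion. One path has velocity $\mathbf p/M_{\rm t}$ and then $\mathbf p/m$, while the other has these velocities in reverse order. The paths close a parallelogram in space-time at $2t_d$, and their free phases cancel. Terms in which the pulses act on different electrons do not rephase. The decay of the echo amplitude is therefore given by Eq. (2.7) for these two paths.

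For a $1/R$ potential, $\varphi$ depends on $\mathbf R$ and $t_d$ only through $\mathbf R/t_d$. Hence, for any $\eta_T$,

$$I=e^{-\gamma_{\rm t}^2t_d^2},\qquad\gamma_{\rm t}^2(p)=n\int d^2R\,\langle1-\cos\varphi\rangle_{\mathbf v}\Big|_{t_d=1}. \tag{3.16}$$

The sine term vanishes because inversion through the center of the parallelogram reverses the sign of $\varphi$. The integral converges because $\varphi=O(R^{-2})$.

The echo thus decays as a Gaussian, at a rate $\gamma_{\rm t}\propto n^{1/2}$. The relevant times and distances now scale as $n^{-1/2}$, and the momentum transfers as $n^{1/2}$. Close collisions contribute $O(nt_d)$, screening $O(q_sv_Tt_d)$, and bending of the paths $O(\mu/p^2t_d)$. At fixed $p$ all three are $O(n^{1/2})$.

For thermal momenta and $\eta_T\gg1$, the integral is dominated by $R\sim(gp/\mu)^{1/2}t_d$, which exceeds all the displacements. Then $\varphi=g\,\mathbf D\cdot\mathbf R/R^3$, where $D=pt_d^2/\mu$ is the time integral of the path separation. Equation (3.13) gives

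$$\gamma_{\rm t}(p)=\left(\frac{\pi ngp}\mu\right)^{1/2}=2\,{\rm Ry}\left(\pi\,\frac{M_{\rm x}}{M_{\rm t}}\,na_B^2\,pa_B\right)^{1/2}. \tag{3.17}$$

## IV. Exciton and trion linewidths in a QW with a dilute 2DEG

The neutral exciton has a finite total cross section $\sigma_{\rm x}$ for electrons. Its low-density linewidth is the usual impact result [6,8],

$$\Gamma_{\rm x}=n\langle v\sigma_{\rm x}\rangle=8\,{\rm Ry}\,\frac{M_{\rm t}}{M_{\rm x}}\,{\cal N}\,na_B^2,\qquad{\cal N}=\frac{mM_{\rm x}}{4M_{\rm t}}\langle v\sigma_{\rm x}\rangle. \tag{4.1}$$

The number ${\cal N}$ does not depend on $n$. If only the $s$ wave scatters, unitarity gives ${\cal N}\le1$. Dividing Eq. (3.10) by Eq. (4.1),

$$\frac{\Gamma_{\rm t}}{\Gamma_{\rm x}}=\frac{\sqrt3\,\lambda_0\,\vartheta^{2/3}}{2{\cal N}}\left(\frac{M_{\rm x}}{M_{\rm t}}\right)^{4/3}(na_B^2)^{-1/3}. \tag{4.2}$$

We can now trace the low-density behavior of the golden-rule linewidth. For $n\to0$ the static Lindhard potential at small $q$ is $2\pi g/(q+q_s)$. The Born cross section of a trion at rest is then $4\pi\eta^2/q_s$, and the scattering rate tends to

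$$\frac{4\pi ng^2}{q_s}\left\langle\frac1v\right\rangle=2\sqrt{\pi\,{\rm Ry}\,T}. \tag{4.3}$$

The density has cancelled. This rate comes from collisions with $b\sim1/q_s\gg r_c$. By Eq. (2.8) they give the same phase to the electron and to the trion, and so do not broaden the optical line.

The virial expansion is recovered away from the edge. For $|x|\gg1$, Eqs. (3.4) and (B-5) give

$$\chi=\frac{f_0\mu}{2\pi}\left[\ln\frac{mT}{\mu\Delta}-\gamma_E-\frac{i\pi^2}{16}\left(\frac{E_c}\Delta\right)^{3/2}+\cdots\right],\qquad\Delta\to\Delta+i0. \tag{4.4}$$

The first two terms reproduce the logarithmic self-energy of Ref. [6]. Since $E_c^{3/2}\propto n$, the third term belongs to the next order in the density. Its coefficient diverges at the edge, and Eq. (3.4) resums this series. The logarithm is cut off at $|\Delta|\sim E_c$, so the self-energy is finite there and of order $n\ln n$.

For orientation we take the GaAs values ${\rm Ry}=5.7$ meV, $a_B=100$ Å and $M_{\rm x}=0.177m_0$ [1], with $m=0.067m_0$. At $n=10^8\,{\rm cm}^{-2}$ the formulas give $\Gamma_{\rm t}\simeq0.13$ meV and $\Gamma_{\rm x}\simeq0.006\,{\cal N}$ meV. The limit is approached slowly: at this density and 20 K, $\delta\simeq0.5$. Realistic samples will often lie in the crossover described by Eq. (3.11).

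At $n=10^9\,{\rm cm}^{-2}$ and 5 K, the coupling $g\sqrt{\pi n}/T\simeq1.5$ is no longer small. Equations (3.15) and (3.7) give $W\simeq0.36$ and $0.62$ meV there, but these values are only extrapolations. The experiments analyzed in Refs. [2,6] are also outside the range of the present theory.

## V. Summary and conclusions

We have derived the low-density limit of trion line broadening by free electrons. The divergent forward scattering cancels between the electron and the trion. What remains is a dephasing rate linear in the separation of their paths. It gives an edge of width proportional to $n^{2/3}$, with the universal profile (3.6), and a Gaussian echo decay with a rate proportional to $n^{1/2}$. Exchange, dissociation and screening enter only at higher order.

At leading order the widths depend only on the masses, the long-distance dielectric constant, the density and the temperature. They therefore apply equally to positively charged excitons and to monolayer semiconductors with parabolic bands. A test requires a sample in which disorder, phonon and radiative widths are below $E_c$. The signatures are the two density exponents and the $\Delta^{-3/2}$ wing on the high-energy side of the trion band.

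## Appendix A

In this appendix we evaluate Eq. (2.9) and check it in two ways.

The sine part of the integrand is odd about $b=(y_{\rm t}+y_{\rm e})/2$ and drops out. In the cosine part we substitute $(b-y_{\rm e})/(b-y_{\rm t})=\pm e^s$. The two branches give $|db|=|y|\,ds/[4\sinh^2(s/2)]$ and $|db|=|y|\,ds/[4\cosh^2(s/2)]$. Adding them and integrating by parts,

$$\frac{\sigma}{|y|}=\int_{-\infty}^\infty\!ds\,(1-\cos2\eta s)\frac{\cosh s}{\sinh^2s}=2\eta\int_{-\infty}^\infty\!ds\,\frac{\sin2\eta s}{\sinh s}=2\pi\eta\tanh\pi\eta. \tag{A-1}$$

The first check uses the exact Coulomb cross section in two dimensions [15]. At relative momentum $k$ and scattering angle $\alpha$ it is

$$\frac{d\sigma}{d\alpha}=\frac{\eta\tanh\pi\eta}{2k\sin^2(\alpha/2)}. \tag{A-2}$$

For small $q=k\alpha$ this becomes $d\sigma=2\eta\tanh(\pi\eta)\,dq/q^2$, independently of the target mass. The integral $\int(1-\cos qy)\,d\sigma$ reproduces Eq. (A-1).

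The second check uses neither paths nor the kinetic equation. For $\Delta>0$, absorption requires a collision, which transfers a momentum $\mathbf q$. The collision can follow or precede the absorption. Since the charges are equal, the two amplitudes add up to

$$d_0\,\frac{2\pi g}q\,{\cal D},\qquad{\cal D}=\frac1{\Delta+p^2/2\mu}-\frac1{\Delta+(\mathbf p+\mathbf q)^2/2\mu}. \tag{A-3}$$

For $\Delta\ll T$, energy conservation reduces to $\delta(\mathbf q\cdot\mathbf v)$, whose average is $\langle1/v\rangle/\pi q$. With $\kappa_B=4\pi ng^2\langle1/v\rangle$, the golden rule gives

$$A=|d_0|^2f_0\frac{\kappa_B}{4\pi^2}\int\frac{d^2q}{q^3}\int\frac{d^2p}{(2\pi)^2}\,{\cal D}^2=|d_0|^2f_0\frac{\kappa_B}\pi\int d^2r\,r\,G_0(r)^2. \tag{A-4}$$

Here $G_0=(\mu/\pi)K_0(r\sqrt{2\mu\Delta})$. We used Parseval's theorem and $\int d^2q\,(1-\cos\mathbf q\cdot\mathbf r)/q^3=2\pi r$. The remaining integral is the case $s=3$ of [16]

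$$\int_0^\infty t^{s-1}K_0(t)^2\,dt=2^{s-3}\,\frac{\Gamma(s/2)^4}{\Gamma(s)}. \tag{A-5}$$

We obtain $A/A_0=\pi\kappa_B/(16\sqrt{2\mu}\,\Delta^{3/2})$. This is the wing (3.8), with the Born value of $\kappa$.

## Appendix B

Here we derive Eqs. (3.6)–(3.8).

The function $\sqrt z\,u$ obeys a one-dimensional equation with potential $z-1/4z^2$. By the Liouville–Green theorem [17], the solution (3.3) is unique and entire in $E$. Its asymptotic form holds for $|\arg z|<\pi$ and may be differentiated.

The same estimate gives $\ln|u|=O(|E|^{3/2})$ at $z=2|E|+1$. Integrating inward, over a length $O(|E|)$ with growth rate $O(|E|^{1/2})$, preserves this upper bound. Hence $Q$ is entire, of order at most $3/2$. It vanishes when the decaying solution is regular at the origin, so its zeros are the simple eigenvalues $\lambda_j$. Both $Q$ and $\Phi$ are real for real $E$.

Substitution shows that $u_1(z)=u(\zeta z;\zeta E)$ also solves Eq. (3.2). For $z\to+\infty$,

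$$u_1\simeq-i\,z^{-3/4}e^{\frac23z^{3/2}-Ez^{1/2}}.$$

The constant $z(uu_1'-u'u_1)$ therefore equals $-2i$. Evaluating it at $z\to0$ gives

$$Q(E)\,Q(\zeta E)\left[\Phi(\zeta E)-\Phi(E)-\frac{2\pi i}3\right]=-2i. \tag{B-1}$$

For $E=\zeta x$ with real $x$ we have $\zeta E=E^*$. Equation (B-1) then reads $|Q|^2({\rm Im}\,\Phi+\pi/3)=1$. Together with Eq. (3.5), this is the first form of Eq. (3.6).

At $E=0$ the solution is $u=(2/\sqrt{3\pi})K_0(\frac23z^{3/2})$, so that

$$Q(0)=\sqrt{3/\pi},\qquad\Phi(0)=\tfrac23(\ln3-\gamma_E). \tag{B-2}$$

Hadamard's theorem gives

$$Q(E)=Q(0)\,e^{cE}\prod_j(1-E/\lambda_j)\,e^{E/\lambda_j}$$

with a real constant $c$. Taking the squared modulus at $E=\zeta x$, and using $2\,{\rm Re}\,\zeta=-1$, yields the product in Eq. (3.6).

It remains to find $c$. By Green's identity, a small change $\delta V$ of the potential changes $\Phi$ by

$$\delta\Phi=-\int_0^\infty\delta V\,(u/Q)^2\,z\,dz. \tag{B-3}$$

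Taking $\delta V=-\delta E$ and using Eq. (A-5) with $s=4/3$,

$$\Phi'(0)=\frac49\int_0^\infty K_0\!\left(\tfrac23z^{3/2}\right)^2z\,dz=\frac{\Gamma(2/3)^4}{3^{2/3}\,\Gamma(1/3)}. \tag{B-4}$$

Equation (3.5) gives $S'(0)=-\sqrt3\,\Phi'(0)/\pi$, while the product gives $S'(0)=-2c/3$. This fixes $c$ and gives Eq. (3.7).

Finally, let $k=\sqrt{-E}$ be large, with $|\arg(-E)|<\pi$. The linear potential is then a perturbation, and $u/Q\simeq K_0(kz)$. Equation (B-3) with $\delta V=z$ gives

$$\Phi=-\ln\frac k2-\gamma_E-\frac{\pi^2}{32k^3}+O(k^{-6}). \tag{B-5}$$

Matching $K_0(kz)$ to the Liouville–Green form $z^{-1/2}(z-E)^{-1/4}e^{-\frac23(z-E)^{3/2}}$ gives

$$Q\simeq\sqrt{2/\pi}\;e^{-2k^3/3}. \tag{B-6}$$

For $x>0$ we have $k^3=-ix^{3/2}$, and Eq. (B-5) gives the first part of Eq. (3.8). For $x<0$ we have $k^3=-|x|^{3/2}$, and Eq. (B-6) gives the second.

## Appendix C

In this appendix we bound the lowest eigenvalue of $H=-\nabla^2+z$ on rotationally symmetric functions.

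For the trial function $\psi=e^{-az^2/2}$ we have $\langle H\rangle=a+\frac12\sqrt{\pi/a}$. The minimum is at $a=(\pi/16)^{1/3}$, which gives

$$\lambda_0\le\langle H\rangle=3a\simeq1.7437. \tag{C-1}$$

Since $H\psi=(2a-a^2z^2+z)\psi$, the variance of $H$ at this minimum is

$${\rm Var}\,H=(1-\pi/4)/a-a^2<0.0315.$$

Next we bound $\lambda_1$ from below. For any $\beta>0$ we have $z\ge2\sqrt\beta-\beta/z$. The radial eigenvalues of $-\nabla^2-\beta/z$ are $-\beta^2/(2j+1)^2$. By the min-max principle $\lambda_1\ge2\sqrt\beta-\beta^2/9$, and the choice $\beta=2.7$ gives $\lambda_1>2.476$.

Temple's inequality [18] states that $\lambda_0\ge\langle H\rangle-{\rm Var}\,H/(\ell-\langle H\rangle)$ whenever $\langle H\rangle<\ell\le\lambda_1$. With $\ell=2.476$,

$$\lambda_0>1.7436-\frac{0.0315}{0.732}>1.70. \tag{C-2}$$
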